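\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\mass}[1]{\lVert #1\rVert}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\begin{center}
{\LARGE\bfseries Uniform generation for concurrent systems with large alphabets and applications up to Shearer's bound\par}
\bigskip
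Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The uniform measure of a concurrent system is described in terms of the cliques of its trace monoid, which are exponentially many. We give randomized algorithms that avoid them; the alphabet and the independence relation are part of the input. For all trace monoids, and more generally for all systems whose action is commutative, executions of a given length can be approximately counted and almost uniformly sampled in polynomial time. For arbitrary concurrent systems, the time is polynomial in the number of states and quasi-polynomial in the length and the number of letters.

As applications, we approximate in polynomial time the characteristic root and the uniform measure of a trace monoid. We also approximate the independence polynomial of any graph throughout its Shearer region, in time polynomial in the inverse of the slack. Harvey, Srivastava and Vondr\'ak had asked for the right dependence on the slack; their bound is exponential in its inverse square root.
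\end{abstract}

\section{Introduction}

Take a finite alphabet $\Sigma$ of actions and declare some pairs of actions independent. Two words describe the same behavior if they differ by exchanges of adjacent independent letters. The resulting classes are called \emph{traces}, and they form a \emph{trace monoid}~$\M$. In a \emph{concurrent system}, $\M$ acts on a finite set $X$ of states, and some actions may be forbidden at some states. The traces allowed from a state are its \emph{executions}.

A probabilistic theory of these objects was built in \cite{AM,Ab,AMC,AJ2}. In particular, Abbes, Mairesse and Chen \cite{AMC} proved that an irreducible system carries a unique uniform measure on its infinite executions. This measure is governed by the \emph{characteristic root}~$r$, the inverse of the growth rate of the system. The applications they have in view are probabilistic simulation and model checking. For these, one has to compute $r$ and to draw executions at random, in systems with many actions. This is the subject of the present paper.

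\paragraph*{The cost of cliques.}
A \emph{clique} is a set of pairwise independent letters. The two main tools of \cite{AMC}, the M\"obius matrix and the Markov chain of states-and-cliques, both involve all the cliques, whose number can be exponential in $s=\#\Sigma$. Exact counting is indeed \#P-hard, already with one state. The numbers of traces of lengths $0,\dots,s$ determine the M\"obius polynomial, hence the number of cliques of an arbitrary graph.

Known generation methods meet the same difficulty. Abbes and Jug\'e \cite{AJ} give two samplers for trace monoids. One may need exponentially many precomputations, and the other may produce letters at an exponentially small rate. They are efficient for dependence graphs of bounded tree-width and for chordal ones, respectively. The approximation scheme of de~Colnet, Meel and Mathur \cite{CMM} accepts automata more general than ours, but its time is polynomial in~$n^\omega$, where $n$ is the length and $\omega$ is the largest size of a clique.

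\paragraph*{The M\"obius polynomial and Shearer's region.}
The one-state case is also a problem outside concurrency theory. Up to signs, the M\"obius polynomial is the independence polynomial of the dependence graph. The polydiscs on which it does not vanish define \emph{Shearer's region}, which is the exact range of validity of the Lov\'asz Local Lemma \cite{Sh,SS}. The root $r$ is the Shearer threshold of the graph.

Suppose that a point remains in this region after multiplication by $1+\eta$. Harvey, Srivastava and Vondr\'ak \cite{HSV} evaluate the polynomial there, with relative error~$\epsilon$, in time $(s/\epsilon\eta)^{O(\log\Delta/\sqrt\eta)}$ for graphs of maximal degree~$\Delta$; see also \cite{PR}. They test membership in the region, up to a factor $1+\eta$, in time $(s/\eta)^{O(\sqrt{s/\eta}\,\log\Delta)}$. They show that their dependence on the slack $\eta$ is optimal for the correlation decay method, and they ask what the optimal dependence is in general.

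\paragraph*{Description of the results.}
We call a system \emph{commutative} if the state reached by a word does not depend on the order of its letters. This puts no restriction on the independence relation: every trace monoid, acting on one state, is a commutative system. All our algorithms are randomized. We prove the following.
\begin{itemize}
\item The executions of length $n$ of a commutative system can be counted with relative error~$\epsilon$, and sampled within distance $\epsilon$ of the uniform distribution, in time polynomial in $s$, $\#X$, $n$ and $1/\epsilon$ (Theorem~\ref{thm:comm}). If only some of the letters act commutatively, one pays only for the cliques of the other letters (Corollary~\ref{cor:mixed}).
\item For every concurrent system, the same tasks take time $(sn)^{O(\log n)}(\#X/\epsilon)^{O(1)}$ (Theorem~\ref{thm:general}).
\item The characteristic root can be approximated in polynomial time for commutative systems, and in quasi-polynomial time in general (Theorem~\ref{thm:root}).
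\item For every graph, both problems of \cite{HSV} can be solved in time polynomial in $s$, $1/\eta$ and $1/\epsilon$ (Theorem~\ref{thm:shearer}).
\item The first $k$ cliques of an infinite trace, under the uniform measure of a trace monoid, can be sampled in time polynomial in $s$, $k$ and $1/\epsilon$ (Theorem~\ref{thm:infinite}).
\end{itemize}
We do not obtain polynomial time for all concurrent systems. Section~\ref{sec:limit} shows where commutativity is needed in our proof.

\paragraph*{The method and its origins.}
A \emph{pyramid} is a trace with a single maximal piece~\cite{Vi}. It factorizes into smaller pyramids, each of which must avoid certain letters. This is essentially the decomposition used in \cite{AJ}, and it is a combinatorial form of Weitz's recursion~\cite{We}. The forbidden letters accumulate along the recursion, so that exponentially many subalphabets occur. We keep only a small pool of pyramids over the \emph{full} alphabet, and obtain pyramids over a subalphabet by filtering the pool. Filtering may leave nothing. The main point is that the total effect of such errors is small, as shown by an injection which moves the pyramids concerned to the bottom of the trace (Lemma~\ref{lem:holes}).

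Reusing pools of samples in a dynamic program comes from approximate counting for automata and grammars \cite{ACJR,MC} and from sequential Monte Carlo on trees~\cite{Li}. The change of measure in our analysis is the conditional sampler of~\cite{ADH}. Yin and Zhang \cite{YZ} also compress Weitz's recursion, deterministically and under a high-temperature condition, and reach the tree-uniqueness regimes with fixed slack. Our quasi-polynomial algorithm follows the scheme of Gore et al.~\cite{Go}, where logarithmic depth compensates for polynomial ambiguity. Mann \cite{Ma} estimates the logarithm of a permanent by sampling pyramids, and asks for other models whose pyramids can be sampled efficiently. Theorem~\ref{thm:comm} covers all models with an explicit list of polymers.

\section{Preliminaries}

Lengths are given in unary and rational numbers in binary. Our algorithms draw from finite distributions with rational probabilities; with fair coins, each such draw takes polynomial expected time. Inequalities between matrices are entrywise.

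A \emph{measure} on a set is a nonnegative function $\rho$ with finite support. Its \emph{mass} is $\mass\rho=\sum_x\rho(x)$, and $\delta_x$ is the unit mass at~$x$. \emph{Drawing from} $\rho$ means drawing from $\rho/\mass\rho$; the draw fails if $\rho=0$.

\begin{definition}
Let $L$ be a finite set with positive weights $w(x)$ and total weight $w(L)$, and let $K\ge1$. A \emph{$K$-estimator} of $L$ is a random measure $\rho$ on $L$ such that, for all $x\in L$:
\[
\E\,\rho(x)=w(x),\qquad \E\bigl(\rho(x)\mass\rho\bigr)\le K\,w(x)\,w(L).
\]
\end{definition}

\begin{proposition}\label{prop:est}
Let $\rho$ be a $K$-estimator of $L$.
\begin{enumerate}
\item The average of $t$ independent copies of $\rho$ is a $(1+K/t)$-estimator.
\item The mass $\mass\rho$ has mean $w(L)$ and variance at most $(K-1)w(L)^2$.
\item A draw $y$ from $\rho$ equals a given $x\in L$ with probability at least $w(x)/(Kw(L))$.
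\item The measure $\mass\rho\,\delta_y$, taken to be zero if the draw fails, is a $K$-estimator.
\end{enumerate}
\end{proposition}

\begin{proof}
For Point~1, expand the product into $t^2$ terms. The $t$ diagonal terms are at most $Kw(x)w(L)$ and the others equal $w(x)w(L)$. For Point~2, sum over~$x$. For Point~3, with the convention $0/0=0$, the Cauchy--Schwarz inequality gives
\[
w(x)^2\le\E\bigl(\rho(x)\mass\rho\bigr)\;\E\bigl(\rho(x)/\mass\rho\bigr).
\]
For Point~4, the new measure has the same mass as~$\rho$, and its conditional mean is~$\rho$.
\end{proof}

We say that $L$ can be \emph{counted and sampled in time $T$} if a $3$-estimator of $L$ can be produced in time~$T$. Indeed, $O(\epsilon^{-2}\log(1/\delta))$ runs then give $w(L)$ with relative error $\epsilon$ and probability at least $1-\delta$, by a median of averages. And $O(1/\epsilon)$ runs give a sampler that returns each $x\in L$ with probability at least $(1-\epsilon)w(x)/w(L)$. Its total variation error is thus at most~$\epsilon$.

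\begin{proposition}\label{prop:paths}
Consider an acyclic multigraph with a source and a target, whose paths have at most $\ell$ arcs. Each arc $f$ carries a weighted set $L_f$ and a $K$-estimator $\rho_f$ of~$L_f$, and these estimators are independent. Let $L$ be the set of paths from the source to the target with a label $x_f\in L_f$ on each arc, weighted by $\prod w(x_f)$. Then $\rho(x)=\prod\rho_f(x_f)$ is a $K^\ell$-estimator of~$L$.
\end{proposition}

\begin{proof}
The mean is $w$ by independence. The mass $\mass\rho$ is the sum, over paths~$\pi$, of $\prod_{f\in\pi}\mass{\rho_f}$. Multiply one such term by $\rho(x)$. The expectation factorizes over arcs, and it exceeds the product of the two means by a factor at most $K$ for each arc common to $x$ and~$\pi$.
\end{proof}

The mass of this estimator is computed by dynamic programming. One draws from it by choosing the arcs one after the other, and then their labels.

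\section{Concurrent systems and pyramids}

\subsection{Trace monoids and concurrent systems}

Let $\Sigma$ be a totally ordered alphabet with $s\ge1$ letters, and let $I$ be a symmetric and irreflexive relation on~$\Sigma$. The trace monoid $\M$ is the quotient of $\Sigma^*$ by the relations $ab=ba$ for $(a,b)\in I$. We write $\un$ for the empty trace, $|x|$ for the length of~$x$, $\M(n)$ for the set of traces of length~$n$, and $\gen S$ for the submonoid generated by $S\subseteq\Sigma$. Put $D(a)=\{b:(a,b)\notin I\}$, so that $a\in D(a)$. A trace \emph{touches} $a$ if it contains a letter of~$D(a)$.

Each letter has a positive rational weight $w(a)$, and $w$ is extended multiplicatively to~$\M$. Uniform generation corresponds to $w=1$.

\begin{definition}
A \emph{concurrent system} \cite{AMC} is a right action of $\M$ on $X\cup\{\bot\}$, where $X$ is finite and $\bot\notin X$ is fixed by all traces. For $\alpha,\beta\in X$ we put
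\[
\M_{\alpha,\beta}(n)=\{x\in\M(n):\alpha\cdot x=\beta\}.
\]
A set $C\subseteq\Sigma$ \emph{acts commutatively} if $\alpha\cdot ab=\alpha\cdot ba$ for all $\alpha\in X$ and $a,b\in C$. The system is \emph{commutative} if $\Sigma$ acts commutatively.
\end{definition}

A system is given by $(\Sigma,I)$, the table of the values $\alpha\cdot a$, and the weights. We make no irreducibility assumption.

Measures on $\M$ are multiplied by convolution: $\delta_x\delta_y=\delta_{xy}$. We denote by $\rho^S$ the restriction of $\rho$ to~$\gen S$. Both $\rho\mapsto\mass\rho$ and $\rho\mapsto\rho^S$ preserve sums and products, and we apply them entrywise to matrices of measures. An entry of a product of such matrices is a sum over paths. Hence we can compute its mass, and draw from it, without expanding it.

\subsection{Factorization into pyramids}

We use the description of traces as heaps \cite{Vi}. The \emph{pieces} of a trace $x$ are the occurrences of letters in any word representing~$x$. They are ordered by the transitive closure of the relation ``occurs before, and has a dependent letter''. Factorizations $x=yz$ correspond to downward closed sets of pieces. In particular, a prefix of $x$ is determined by its number of occurrences of each letter.

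Let $\max(x)$ be the set of letters of the maximal pieces of~$x$. It is a clique, and:
\begin{equation}\label{eq:max}
\max(yz)=\max(z)\cup\{a\in\max(y): z\text{ does not touch }a\}.
\end{equation}
For $V\subseteq\Sigma$ and $b\in\Sigma$, put
\[
\HH_V=\{x:\max(x)\subseteq V\},\qquad
\PP_b=\bigl\{x:\max(x)=\{b\}\bigr\}=\HH_{D(b)}\,b .
\]
Thus $\HH_\Sigma=\M$. The elements of $\PP_b$ are the \emph{$b$-pyramids}, and the maximal piece of a pyramid is its \emph{top}. The \emph{cone} of a piece $e$ is the prefix formed by $e$ and the pieces below it. The prefixes that are pyramids are exactly the cones.

For $c\in V$, let $V_{<c}$ be the set of letters of $V$ smaller than~$c$. Products indexed by letters are taken in increasing order. The following is a variant of the pyramidal decomposition of~\cite{AJ}.

\begin{proposition}\label{prop:fact}
A trace $x$ belongs to $\HH_V$ if and only if it can be written
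\begin{equation}\label{eq:fact}
x=\prod_{c\in V}x_c\,,\qquad x_c\in\{\un\}\cup\bigl(\PP_c\cap\gen{\Sigma\setminus V_{<c}}\bigr).
\end{equation}
This factorization is unique.
\end{proposition}

\begin{proof}
Such a product is in $\HH_V$ by~\eqref{eq:max}. Let $c$ be the first letter of~$V$. The later factors do not contain~$c$. Hence $x_c$ must be the cone of the last occurrence of $c$ in~$x$, or $\un$ if there is none. Uniqueness follows by induction on~$\#V$.

Conversely, let $x\in\HH_V$, define $x_c$ in this way and write $x=x_cy$. Then $y$ does not contain~$c$, and $\max(y)\subseteq V\setminus\{c\}$ by~\eqref{eq:max}. We conclude by induction, since $\HH_\emptyset=\{\un\}$.
\end{proof}

\subsection{Examples}\label{sec:examples}

Let $\M=\langle a,b,c\mid ab=ba\rangle$ with $a<b<c$, and let $V=\Sigma$. The trace $x=bcab$ has factors $x_a=bca$, $x_b=b$ and $x_c=\un$. Removing the top of $x_a$ leaves $bc\in\HH_{D(a)}$, which can be factorized in turn.

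A trace monoid acting on one state is a commutative system. So is a system which counts the occurrences of some letters, modulo an integer or up to a bound. Call a letter $a$ \emph{read-only} if $\alpha\cdot a\in\{\alpha,\bot\}$ for all~$\alpha$. In any system, the read-only letters act commutatively. In a safe Petri net, they are the transitions that test the marking without changing it.

Here is a system which is not commutative. It has pairwise independent letters $b_1<\dots<b_d$, and a last letter $c$ which depends on all of them. There are two states, with $\alpha\cdot b_i=\alpha$ and $\alpha\cdot c=\beta$, and all other transitions lead to~$\bot$. We come back to it in Section~\ref{sec:limit}.

\section{Commutative systems in polynomial time}

This section proves the following result. The case $V=\Sigma$ gives all executions of length~$n$, and the case $V=D(b)$ gives the $b$-pyramids after multiplication by~$b$.

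\begin{theorem}\label{thm:comm}
Given a commutative concurrent system, two states $\alpha,\beta$, a set $V\subseteq\Sigma$ and an integer~$n$, one can produce a $2$-estimator of $\HH_V\cap\M_{\alpha,\beta}(n)$ in time polynomial in $n$ and in the size of the input.
\end{theorem}

The case $n=0$ is trivial, so fix $n\ge1$ and put
\[
m=4n^2,\qquad\theta=2/m .
\]
Let $Y=X\times\{0,\dots,n\}$ be the set of \emph{dated states}. A trace $x$ \emph{leads} from $u=(\gamma,i)$ to $v=(\gamma',j)$ if $\gamma\cdot x=\gamma'$ and $|x|=j-i$. The \emph{span} of $(u,v)$ is $j-i$. All matrices of this section are indexed by $Y\times Y$.

Let $[b]$ be the matrix whose entry $(u,v)$ is $w(b)\delta_b$ if the letter $b$ leads from $u$ to~$v$, and zero otherwise. Put $A_b=\mass{[b]}$. Let $H_V(u,v)$ be the total weight of the traces of $\HH_V$ leading from $u$ to~$v$. The corresponding matrix for $\PP_b$ is $H_{D(b)}A_b$.

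\subsection{Forests with holes}

Iterating Proposition~\ref{prop:fact} describes a trace by a forest. We shall account for sampling errors by allowing some subtrees to ignore the constraints on their letters.

\begin{definition}
Let $S,V\subseteq\Sigma$ and $b\in S$. Finite forests and trees are defined by mutual induction.
\begin{itemize}
\item An \emph{$(S,V)$-forest} has one slot for each $c\in V\cap S$. The slot $c$ is empty or holds an $(S\setminus V_{<c},c)$-tree.
\item An \emph{$(S,b)$-tree} is either a \emph{node} with letter~$b$, together with an $(S,D(b))$-forest, or a \emph{hole}, together with an arbitrary $b$-pyramid over\/ $\Sigma$ called its \emph{content}.
\end{itemize}
The \emph{value} of a forest is the product of the values of its trees, in the order of the slots. The value of a node with letter $b$ is the value of its forest followed by~$b$. The value of a hole is its content.
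\end{definition}

By Proposition~\ref{prop:fact} and induction on the length, the value is a bijection from the $(S,V)$-forests without holes onto $\HH_V\cap\gen S$. The nodes of such a forest correspond to the pieces of its value.

Give the weight $\theta^jw(x)$ to a forest or a tree with $j$ holes and value~$x$. Let $F_{S,V}(u,v)$ and $T_{S,b}(u,v)$ be the total weights of the $(S,V)$-forests and of the $(S,b)$-trees whose value leads from $u$ to~$v$. These are finite sums, and the definition reads:
\begin{equation}\label{eq:FT}
F_{S,V}=\prod_{c\in V\cap S}\bigl(\Id+T_{S\setminus V_{<c},\,c}\bigr),\qquad
T_{S,b}=\bigl(F_{S,D(b)}+\theta H_{D(b)}\bigr)A_b .
\end{equation}

The next lemma is the only place in the proof of Theorem~\ref{thm:comm} where commutativity is used.

\begin{lemma}\label{lem:holes}
If the system is commutative, then $F_{\Sigma,V}\le2H_V$ for every $V\subseteq\Sigma$.
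\end{lemma}

\begin{proof}
Consider a $(\Sigma,V)$-forest whose value leads from $u$ to~$v$. Let $y_1,\dots,y_j$ be the contents of its holes, from left to right. Emptying the slots that hold a hole gives a $(\Sigma,V)$-forest without holes, of value $x_0\in\HH_V$. Put
\[
x=y_1\cdots y_j\,x_0 .
\]
This trace has the same letters as the value of the original forest, with the same multiplicities. So it has the same weight and, by commutativity, it leads from $u$ to~$v$.

We check that $x\in\HH_V$. A maximal piece of $x$ is either maximal in~$x_0$, or the top of some~$y_i$. If the $i$th hole is in a slot of the outer forest, the letter of this top belongs to~$V$. Otherwise the hole is in the forest of a node, with letter $b$ say, and the letter of the top belongs to~$D(b)$. Since $b$ occurs in~$x_0$, this top is not maximal in~$x$.

For each~$i$, record two pieces of~$x$. The first, $e_i$, is the top of~$y_i$. The second, $f_i$, is the piece of $x_0$ corresponding to the parent node of the hole; we put $f_i=e_i$ if there is no parent.

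The trace $x$ and these $2j$ pieces determine the original forest. Indeed, $y_1$ is the cone of $e_1$ in~$x$, then $y_2$ is the cone of $e_2$ in what remains, and so on. This recovers $y_1,\dots,y_j$ and~$x_0$. The trace $x_0$ determines the forest without holes. Finally, the $i$th hole goes in the forest of the node~$f_i$, or in the outer forest if $f_i=e_i$, at the slot given by the letter of~$e_i$.

Since $|x|\le n$, each $x$ arises from at most $n^{2j}$ forests with $j$ holes. Therefore
\[
F_{\Sigma,V}(u,v)\le\sum_{j\ge0}(\theta n^2)^j\,H_V(u,v)=2H_V(u,v).\qedhere
\]
\end{proof}

\subsection{The algorithm}

We construct one matrix of measures $R_b$ for each letter~$b$. Its entry $R_b(u,v)$, called a \emph{pool}, is supported on at most $m$ of the $b$-pyramids leading from $u$ to~$v$. Entries of span at most $0$ are zero. Following~\eqref{eq:fact}, put for $U\subseteq\Sigma$:
\begin{equation}\label{eq:Q}
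Q_U=\prod_{c\in U}\bigl(\Id+R_c^{\Sigma\setminus U_{<c}}\bigr),\qquad R'_b=Q_{D(b)}\,[b].
\end{equation}
The entry $R'_b(u,v)$ only involves pools of smaller span, whose dates lie between those of $u$ and~$v$. So the following procedure is well defined.

\begin{enumerate}
\item For $k=1,\dots,n$, for each letter $b$ and each pair $(u,v)$ of span~$k$, draw $y_1,\dots,y_m$ independently from $R'_b(u,v)$, and put
\[
R_b(u,v)=\frac{\mass{R'_b(u,v)}}{m}\,(\delta_{y_1}+\dots+\delta_{y_m}).
\]
If $R'_b(u,v)=0$, put $R_b(u,v)=0$.
\item Let $\rho=Q_V(u_0,v_0)$, where $u_0=(\alpha,0)$ and $v_0=(\beta,n)$. Draw $y$ from $\rho$ and return $\mass\rho\,\delta_y$, or zero if $\rho=0$.
\end{enumerate}

\subsection{Analysis of the algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
By Point~4 of Proposition~\ref{prop:est}, it is enough to show that $\rho$ is a $2$-estimator and to bound the running time. The measure $\rho$ is supported on $L=\HH_V\cap\M_{\alpha,\beta}(n)$. Fix $x\in L$.

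\emph{First step: a change of measure.}
Consider the $(\Sigma,V)$-forest without holes of value~$x$. A node $e$ has a letter~$b_e$, and its subtree has a value~$x_e$. When $x$ is read from $u_0$ in the order given by the forest, the factor $x_e$ leads from some $u_e$ to some~$v_e$. The dates of the $v_e$ are pairwise distinct, so distinct nodes correspond to distinct pools. Write
\[
\lambda_e=R_{b_e}(u_e,v_e)(x_e),\qquad\lambda'_e=R'_{b_e}(u_e,v_e)(x_e).
\]
The uniqueness in Proposition~\ref{prop:fact} gives
\begin{equation}\label{eq:tele}
\rho(x)=\prod_{e\text{ root}}\lambda_e\,,\qquad
\lambda'_e=w(b_e)\prod_{f\text{ child of }e}\lambda_f\,.
\end{equation}

Define a modified algorithm, with expectation~$\E^x$, as follows. When it builds the pool of a node~$e$, it chooses one of the $m$ draws uniformly at random and sets this draw equal to~$x_e$. Everything else is unchanged. By~\eqref{eq:tele} and induction from the leaves, all $\lambda_e$ and $\lambda'_e$ are positive in the modified algorithm.

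Condition on the earlier pools, and let $\pi$ be the measure $R'_{b_e}(u_e,v_e)$ divided by its mass. A tuple $(y_1,\dots,y_m)$ has probability $\prod_l\pi(y_l)$ in the original algorithm. In the modified one, this probability is multiplied by
\[
\frac{\#\{l:y_l=x_e\}}{m\,\pi(x_e)}=\frac{\lambda_e}{\lambda'_e}.
\]
Hence, on runs where all $\lambda_e$ are positive, the modified algorithm has density $\prod_e\lambda_e/\lambda'_e$ with respect to the original one. By~\eqref{eq:tele}, this product telescopes to $\rho(x)/w(x)$.

The other runs have probability zero for the modified algorithm. They also have $\rho(x)=0$, because $\lambda_f=0$ forces $\lambda'_e=0$, and thus $\lambda_e=0$, for the parent $e$ of~$f$. So the density is $\rho(x)/w(x)$ on all runs, and:
\begin{equation}\label{eq:change}
\E\,\rho(x)=w(x),\qquad\E\bigl(\rho(x)\mass\rho\bigr)=w(x)\,\E^x\mass\rho .
\end{equation}

\emph{Second step: comparison with forests.}
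For $S,U\subseteq\Sigma$ and $b\in S$, define the real matrices
\[
\bar Q_{S,U}=\E^x\mass{Q_U^S},\qquad\bar R_{S,b}=\E^x\mass{R_b^S}.
\]
Since $R_c^S=0$ for $c\notin S$, restricting~\eqref{eq:Q} gives $Q_U^S=\prod_{c\in U\cap S}(\Id+R_c^{S\setminus U_{<c}})$.

Run the modified algorithm with an independent source of randomness for each pool. A pool with dates $i<j$ is then a function of the sources of the pools with dates $i\le i'<j'\le j$. In each term of an entry of~$Q_U^S$, the pools have consecutive intervals of dates. They depend on disjoint sets of sources, so they are independent. Therefore
\begin{equation}\label{eq:Qbar}
\bar Q_{S,U}=\prod_{c\in U\cap S}\bigl(\Id+\bar R_{S\setminus U_{<c},\,c}\bigr).
\end{equation}

Given the earlier pools, the unmodified draws contribute at most $\mass{R'_b(u,v)^S}$ to the mean of $\mass{R_b(u,v)^S}$. The modified draw, if there is one, contributes at most $\mass{R'_b(u,v)}/m$. Hence
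\begin{equation}\label{eq:Rbar}
\bar R_{S,b}\le\Bigl(\bar Q_{S,D(b)}+\frac1m\,\bar Q_{\Sigma,D(b)}\Bigr)A_b .
\end{equation}

We claim that $\bar Q_{S,U}\le F_{S,U}$ for all $S$ and~$U$, and we argue by induction on the span. In span~$0$, both matrices agree with~$\Id$. Assume the claim for spans less than~$k$. By~\eqref{eq:Rbar} and Lemma~\ref{lem:holes}, the entries of span at most $k$ satisfy
\[
\bar R_{S,b}\le\Bigl(F_{S,D(b)}+\frac2m\,H_{D(b)}\Bigr)A_b=T_{S,b}.
\]
Comparing~\eqref{eq:Qbar} with~\eqref{eq:FT} gives the claim for span~$k$.

Using Lemma~\ref{lem:holes} once more:
\[
\E^x\mass\rho=\bar Q_{\Sigma,V}(u_0,v_0)\le F_{\Sigma,V}(u_0,v_0)\le2w(L).
\]
With~\eqref{eq:change}, this shows that $\rho$ is a $2$-estimator.

\emph{Third step: running time.}
There are at most $s(\#Y)^2$ pools. Each one requires filtering at most $s$ matrices of pools, multiplying their matrices of masses, and making $m$ draws. This is a polynomial number of operations.

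It remains to bound the size of the numbers. Let $g$ be a common denominator of the weights. By induction, the values of a pool of span $k$ are integer multiples of $(mg)^{-k}$. Put $W=\max_aw(a)$ and $B=2\max(W,s\,\#Y)$. A pool of span $k$ has mass at most~$B^{2k-1}$. Indeed, an entry of $R'_b$ has at most $(s\,\#Y)^j$ terms involving $j$ pools, so by induction its mass is at most
\[
W\sum_{j\ge0}(s\,\#Y)^jB^{2(k-1)-j}\le2WB^{2k-2}\le B^{2k-1}.
\]
All numbers thus have polynomially many digits.
\end{proof}

\subsection{Systems with a commutative part}

\begin{corollary}\label{cor:mixed}
Consider any concurrent system, together with a set $C\subseteq\Sigma$ that acts commutatively. Let $\kappa$ be the number of cliques $c\subseteq\Sigma\setminus C$ such that $\gamma\cdot c\ne\bot$ for some state~$\gamma$. Then $\M_{\alpha,\beta}(n)$ can be counted and sampled in time polynomial in $n$, in~$\kappa$, and in the size of the input.
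\end{corollary}

\begin{proof}
Put $N=\Sigma\setminus C$. The $\kappa$ cliques form a family closed under taking subsets. So they can be listed efficiently, and each has at most $\kappa$ subsets.

Every trace factorizes uniquely as $xz$ with $x\in\HH_N$ and $z\in\gen C$: the prefix $x$ is the union of the cones of the pieces with letter in~$N$. Suppose $x\ne\un$, and let $a$ be the first letter of $c=\max(x)$. Let $x'$ be the union of the cones of the pieces with letter in~$N$, except the last occurrence of~$a$. Then $x'\in\HH_N$, and $x=x'y$ where, with $c'=\max(x')$:
\begin{equation}\label{eq:arc}
y\in\bigl(\HH_{D(a)}\cap\gen C\bigr)a,\qquad c=\{a\}\cup\{b\in c':y\text{ does not touch }b\}.
\end{equation}
Conversely, if $x'\in\HH_N$ and $y$ satisfy~\eqref{eq:arc}, and if $a\in N$ is the first letter of~$c$, then this construction applied to $x'y$ returns $(x',y)$.

Executions therefore correspond bijectively to labelled paths in the following acyclic graph. Its nodes are a target and the pairs $(u,c)$ formed by a dated state and one of the $\kappa$ cliques. The source is $(u_0,\emptyset)$. For $c\ne\emptyset$ with first letter~$a$, the arc from $(u,c')$ to $(v,c)$ carries the traces $y$ that lead from $u$ to $v$ and satisfy~\eqref{eq:arc}. The arc from $(u,c)$ to the target carries the traces of $\gen C$ leading from $u$ to~$v_0$.

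Let $\gen C$ act on pairs formed by a state and a subset of~$c'$, where the subset records the letters touched so far. This system is commutative. Up to the final letter~$a$, each label set is a disjoint union of polynomially many sets to which Theorem~\ref{thm:comm} applies. By averaging, and by Proposition~\ref{prop:paths} with $\ell=1$ for the unions, we get independent $(1+\frac1{n+1})$-estimators on all arcs. Paths have at most $n+1$ arcs, so Proposition~\ref{prop:paths} gives a $3$-estimator.
\end{proof}

\section{Arbitrary systems in quasi-polynomial time}

\begin{theorem}\label{thm:general}
For every concurrent system, all states $\alpha,\beta$ and all $n\ge2$, the set $\M_{\alpha,\beta}(n)$ can be counted and sampled in time $(sn)^{O(\log n)}$ times a polynomial in the size of the input.
\end{theorem}

We now treat each subalphabet by a separate recursive call. This is affordable if the recursion has logarithmic depth, so we first need a balanced factorization.

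\subsection{Balanced factorizations}

Put $h=\lfloor n/2\rfloor$. A \emph{balanced factorization} of a trace~$x$, relative to a letter~$b$, is an expression
\begin{equation}\label{eq:bal}
x=\Bigl(\prod_{c\in D(a)}x_c\Bigr)\,a\,y
\end{equation}
with the following properties:
\begin{itemize}
\item $a$ is a letter, and the $x_c$ are as in~\eqref{eq:fact} with $V=D(a)$;
\item either $y$ is a $b$-pyramid that touches~$a$, or $y=\un$ and $a=b$;
\item $y$ and all the $x_c$ have length at most~$h$.
\end{itemize}
By~\eqref{eq:max}, such a product is a $b$-pyramid. Let $N(x)$ be the number of balanced factorizations of~$x$.

\begin{lemma}\label{lem:bal}
Every $b$-pyramid $x$ of length at most $n$ satisfies $1\le N(x)\le n$, and $N(x)$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
In~\eqref{eq:bal}, the factor preceding $y$ is the cone of a piece~$e$. This piece determines $y$ and, by Proposition~\ref{prop:fact}, all the~$x_c$. So $N(x)\le n$, and $N(x)$ is computed by trying all pieces.

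Every piece $e$ gives an expression with the first two properties. Indeed, if $e$ is not the top, then the complement $y$ of its cone is a $b$-pyramid. It contains a piece covering~$e$, whose letter is in~$D(a)$.

If $|x|\le h$, any piece also gives the third property. Otherwise, let $e$ be minimal among the pieces whose cone has length greater than~$h$. Then $|y|\le n-h-1\le h$. Each nonempty $x_c$ is contained in the cone of its top, which lies strictly below~$e$. Hence $|x_c|\le h$.
\end{proof}

\subsection{The recursive algorithm}

In order to remain polynomial in~$\#X$, each call treats all pairs of states at once. Matrices are now indexed by $X\times X$, and the entry $(\gamma,\gamma')$ of $[a]$ is $w(a)\delta_a$ if $\gamma\cdot a=\gamma'$, and zero otherwise.

\begin{definition}
Let $L\subseteq\M$. A \emph{$K$-table of $L$ up to length $n$} is a random matrix~$R$, whose entry $R(\alpha,\beta)$ is a measure on $L\cap\bigcup_{k\le n}\M_{\alpha,\beta}(k)$, with the following property. For all $x$ in this set, all states $\alpha',\beta'$ and all $k\le n$:
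\begin{gather*}
\E\,R(\alpha,\beta)(x)=w(x),\\
\E\Bigl(R(\alpha,\beta)(x)\cdot R(\alpha',\beta')\bigl(\M(k)\bigr)\Bigr)\le K\,w(x)\,w\bigl(L\cap\M_{\alpha',\beta'}(k)\bigr).
\end{gather*}
\end{definition}

As in Proposition~\ref{prop:est}, the average of $t$ independent $K$-tables is a $(1+K/t)$-table.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $K=1+1/(s+1)$, so that $K^{s+1}\le3$. For every system with at most $s$ letters and every letter~$b$, we construct a $K$-table of $\PP_b$ up to length~$n$, by recursion on~$n$. For $n=1$ we return~$[b]$.

Let $n\ge2$. For each letter~$a$, independent recursive calls provide the following $K$-tables up to length~$h$.
\begin{itemize}
\item For each $c\in D(a)$, a table $R_{a,c}$ of $\PP_c\cap\gen{\Sigma\setminus D(a)_{<c}}$. It is obtained by restricting the system to this subalphabet.
\item A table $R_a$ of the $b$-pyramids that touch~$a$. For this, use the system with states $X\times\{0,1\}$, in which letters of $D(a)$ set the second coordinate to $1$ and other letters leave it unchanged. Keep the entries from $(\alpha,0)$ to $(\beta,1)$.
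\end{itemize}
Put $J_b=\Id$ and $J_a=0$ for $a\ne b$, and define
\[
R'=\sum_{a\in\Sigma}\ \prod_{c\in D(a)}(\Id+R_{a,c})\ [a]\ (J_a+R_a).
\]

Let $x$ be a $b$-pyramid of length at most $n$ with $\alpha\cdot x=\beta$. Then $R'(\alpha,\beta)(x)$ is a sum of $N(x)$ terms, one for each balanced factorization. Each term has mean $w(x)$, by independence.

Similarly, expand $R'(\alpha',\beta')(\M(k))$ according to the letter~$a$, the intermediate states and the lengths of the factors. A term of either sum involves at most $s+1$ tables, each of them once. So the mean of the product of two terms, one from each sum, is at most $K^{s+1}$ times the product of their means. Write $L'=\PP_b\cap\M_{\alpha',\beta'}(k)$. Summing and using Lemma~\ref{lem:bal}, we get for $k\le n$:
\begin{equation}\label{eq:second}
\begin{split}
\E\Bigl(R'(\alpha,\beta)(x)\cdot R'(\alpha',\beta')\bigl(\M(k)\bigr)\Bigr)
&\le3N(x)w(x)\sum_{x'\in L'}N(x')w(x')\\
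&\le3n\,N(x)\,w(x)\,w(L').
\end{split}
\end{equation}

We now correct the multiplicities. For each triple $(\alpha,\beta,k)$ with $k\le n$, draw one trace $y$ from the restriction of $R'(\alpha,\beta)$ to~$\M(k)$, unless this restriction is zero. Give it the mass $R'(\alpha,\beta)(\M(k))/N(y)$. These masses and draws are obtained by dynamic programming on dated states. Let $R$ be the resulting matrix.

The conditional mean of $R(\alpha,\beta)(x)$ given $R'$ is $R'(\alpha,\beta)(x)/N(x)$. Since $N\ge1$, we also have $R(\alpha',\beta')(\M(k))\le R'(\alpha',\beta')(\M(k))$. By~\eqref{eq:second}, $R$ is a $3n$-table. The average of $3n(s+1)$ independent copies of $R$ is the required $K$-table.

Each call makes at most $3ns(s+1)^2$ recursive calls, and the depth is at most $\log_2n$. The number of states at most doubles at each level, so it never exceeds $n\,\#X$. Each table has polynomially many atoms. Its numbers are obtained from those of the previous level by polynomially many sums, and products of at most $s+2$ matrices. Their common denominator involves only the weights, the numbers of copies and the integers $N(y)\le n$. Their number of digits is thus multiplied by at most $(sn)^{O(1)}$ at each level, up to an additive term polynomial in $n$ and in the size of the input. The total time is as stated.

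Finally, take independent $K$-tables $R_c$ of $\PP_c\cap\gen{\Sigma\setminus\Sigma_{<c}}$ up to length~$n$, for $c\in\Sigma$. Consider the entry $(\alpha,\beta)$ of $\prod_c(\Id+R_c)$, restricted to~$\M(n)$. By Proposition~\ref{prop:fact} and the expansion used for~\eqref{eq:second}, it is a $K^s$-estimator of $\M_{\alpha,\beta}(n)$. We conclude with Point~4 of Proposition~\ref{prop:est}.
\end{proof}

\section{Applications to the characteristic root, to Shearer's region and to the uniform measure}

\subsection{The characteristic root}

Put $a_n=\sum_{\alpha,\beta}w(\M_{\alpha,\beta}(n))$, and let $r$ be the radius of convergence of $\sum a_nt^n$. For $w=1$, this is the characteristic root of~\cite{AMC}. It is finite exactly when the graph of states has a cycle, which we assume.

\begin{lemma}\label{lem:growth}
For all $n\ge1$, one has $a_nr^n\ge1$. Furthermore:
\begin{enumerate}
\item if $\#X=1$, then $a_nr^n\le(n+1)^s$;
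\item if $w=1$, then $a_nr^n\le(\#X)^2\bigl(s(n+1)^{s+1}\bigr)^{\#X}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cutting executions in two gives $a_{n+n'}\le a_na_{n'}$. By Fekete's lemma, $1/r=\lim a_n^{1/n}=\inf a_n^{1/n}$. This proves the lower bound.

A prefix of a trace is determined by its letter counts. Hence the product map from $\M_{\alpha,\alpha}(k)^j$ to $\M_{\alpha,\alpha}(kj)$ has fibers of size at most $(k+1)^{sj}$. So $w(\M_{\alpha,\alpha}(k))^j\le(k+1)^{sj}a_{kj}$, and letting $j\to\infty$:
\begin{equation}\label{eq:loops}
w\bigl(\M_{\alpha,\alpha}(k)\bigr)\le(k+1)^sr^{-k}.
\end{equation}
This proves Point~1.

For Point~2, take a word representing an execution. Cut it at its last visit to the initial state, read one letter, and repeat. This writes the execution as $y_0b_1y_1\cdots b_jy_j$, where $j<\#X$, the $b_i$ are letters, and each $y_i$ leads from a state to itself. Choose the initial state, the integer~$j$, the letters $b_i$ and the lengths $|y_i|$, and apply~\eqref{eq:loops} to each~$y_i$. Since the $a_n$ are positive integers, $r\le1$ and $r^{-(n-j)}\le r^{-n}$. The bound follows.
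\end{proof}

\begin{theorem}\label{thm:root}
Let $0<\epsilon<1/2$ and $Z=s\,\#X/\epsilon$. The characteristic root of a concurrent system can be computed with relative error~$\epsilon$, with probability at least~$3/4$, in time $Z^{O(\log Z)}$. For a commutative system, the time is~$Z^{O(1)}$.
\end{theorem}

\begin{proof}
Let $\hat a_n$ be within a factor $2$ of~$a_n$. By Lemma~\ref{lem:growth}, the logarithms of $r$ and of $\hat a_n^{-1/n}$ differ by $O(s\,\#X\log(sn)/n)$. This is less than $\epsilon/2$ for some $n=Z^{O(1)}$. Compute $\hat a_n$ by Theorem~\ref{thm:general} or by Theorem~\ref{thm:comm}.
\end{proof}

\subsection{Shearer's region}

Any simple graph on $\Sigma$ defines a trace monoid, in which distinct non-adjacent vertices are independent. The cliques of the monoid are the independent sets of the graph. For $z\in\mathbb C^\Sigma$, let $z^x$ be the product of the $z_a$ over the letters of~$x$, counted with multiplicity. The multivariate M\"obius polynomial
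\[
\mu(z)=\sum_{c\text{ clique}}(-1)^{|c|}z^c
\]
is the independence polynomial of the graph evaluated at~$-z$. We use two classical identities of formal power series, due to Cartier and Foata \cite{CF} and to Viennot \cite{Vi}:
\begin{equation}\label{eq:CFV}
\frac1{\mu(z)}=\sum_{x\in\M}z^x,\qquad-\log\mu(z)=\sum_{x\text{ pyramid}}\frac{z^x}{|x|}.
\end{equation}

\emph{Shearer's region} $\RR$ is the set of positive vectors $p$ such that $\mu(z)\ne0$ whenever $|z_a|\le p_a$ for all~$a$. (A zero coordinate amounts to deleting a vertex.) Let $r(p)$ be the radius $r$ of the one-state system with weights $w=p$. Then:
\begin{equation}\label{eq:region}
tp\in\RR\iff t<r(p)\qquad(t>0).
\end{equation}
Indeed, if $t<r(p)$, the first series in~\eqref{eq:CFV} converges absolutely on the closed polydisc of radius~$tp$, so $\mu$ does not vanish there. Conversely, if $tp\in\RR$, the function $\zeta\mapsto1/\mu(\zeta p)$ is analytic near the closed disc of radius~$t$.

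Let $\pi_k$ be the total weight of the pyramids of length~$k$. The polynomial $\mu(\zeta p)$ has at most $s$ roots~$\zeta_i$, all of modulus at least~$r(p)$. The second identity in~\eqref{eq:CFV} gives
\begin{equation}\label{eq:pik}
\pi_k=\sum_i\zeta_i^{-k}\le s\,r(p)^{-k}.
\end{equation}

\begin{theorem}\label{thm:shearer}
Let a graph on $s$ vertices be given, with a positive rational vector $p$ and $\eta,\epsilon\in(0,1)$. Each of the following can be done with success probability at least~$3/4$, in time polynomial in the size of the input, $1/\eta$ and~$1/\epsilon$.
\begin{enumerate}
\item Compute $r(p)$ with relative error~$\eta$. In particular, distinguish between the cases $(1+\eta)p\in\RR$ and $p\notin\RR$.
\item If $(1+\eta)p\in\RR$, and given $z\in\mathbb Q[i]^\Sigma$ with $|z_a|\le p_a$ for all~$a$, compute $\hat\mu$ such that $|\hat\mu-\mu(z)|\le\epsilon|\mu(z)|$.
\end{enumerate}
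\end{theorem}

\begin{proof}
Point~1. Argue as for Theorem~\ref{thm:root}, using Point~1 of Lemma~\ref{lem:growth}. By~\eqref{eq:region}, a relative error $\eta/4$ separates the two cases.

Point~2. By~\eqref{eq:region} and~\eqref{eq:pik}, $\pi_k\le s(1+\eta)^{-k}$. Hence the second series in~\eqref{eq:CFV} converges absolutely at~$z$. Its sum $\Lambda$ satisfies $e^{-\Lambda}=\mu(z)$. Its terms of length greater than $n$ contribute at most $s(1+\eta)^{-n}/\eta$. Choose $n=O(\eta^{-1}\log(2s/\eta\epsilon))$ so that this is at most~$\epsilon/4$.

For each letter $b$ and each $1\le k\le n$, Theorem~\ref{thm:comm} with $V=D(b)$ gives a $2$-estimator $\rho_{b,k}$ of $\PP_b\cap\M(k)$ for the weights~$p$. Put
\[
\Xi=\sum_{b,k}\frac1k\sum_x\rho_{b,k}(x)\,\frac{z^x}{p^x}.
\]
The mean of $\Xi$ is the series truncated at length~$n$. Since $|z^x|\le p^x$, Minkowski's inequality gives
\[
\bigl(\E|\Xi|^2\bigr)^{1/2}\le\sum_{b,k}\bigl(\E\mass{\rho_{b,k}}^2\bigr)^{1/2}\le\sqrt2\sum_{k\ge1}\pi_k\le\sqrt2\,s/\eta .
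\]
By Chebyshev's inequality, the average $\hat\Lambda$ of $O(s^2\eta^{-2}\epsilon^{-2})$ copies of $\Xi$ satisfies $|\hat\Lambda-\Lambda|\le\epsilon/2$ with probability at least~$3/4$. Then $|e^{\Lambda-\hat\Lambda}-1|\le2\epsilon/3$, and we return a sufficiently precise rounding of~$e^{-\hat\Lambda}$.
\end{proof}

Some slack is necessary: testing membership in $\RR$ is \#P-hard when $\eta$ may be exponentially small~\cite{HSV}.

\subsection{The uniform measure at infinity}

Let $\M$ be an irreducible trace monoid, which means that its dependence graph is connected, and let $r$ be its characteristic root. An infinite trace $\xi$ is an infinite heap in which all cones are finite. We write $x\le\xi$ if $x$ is a prefix of~$\xi$. The uniform measure is the unique probability measure $\nu$ on infinite traces such that
\[
\nu(x\le\xi)=r^{|x|}\qquad\text{for all }x\in\M;
\]
see \cite{AM} and \cite[Section~5]{AMC}.

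The \emph{height} of a piece is the largest number of pieces in a chain ending at it. The pieces of height $i$ form the $i$th clique of the Cartier--Foata normal form. Let $\xi^{(k)}$ be the prefix formed by the first $k$ cliques of a finite or infinite trace~$\xi$. It has at most $ks$ pieces.

\begin{theorem}\label{thm:infinite}
Given an irreducible trace monoid, an integer $k\ge1$ and $\epsilon\in(0,1)$, one can sample from the law of $\xi^{(k)}$ under~$\nu$, within total variation distance~$\epsilon$, in time polynomial in $s$, $k$ and~$1/\epsilon$.
\end{theorem}

\begin{proof}
For $0<t<r$, let $B_t$ be the probability distribution on $\M$ proportional to~$t^{|x|}$. Since $\M$ is cancellative, a trace drawn from $B_t$ has the prefix $x$ with probability~$t^{|x|}$.

Draw $\xi$ from $\nu$ and mark each piece independently with probability $1-t/r$. Let $\xi'$ be the prefix formed by the pieces whose cone contains no mark. Then $x\le\xi'$ has probability $r^{|x|}(t/r)^{|x|}=t^{|x|}$. By M\"obius inversion in the finite poset of traces with at most $k$ cliques, these probabilities determine the law of the first $k$ cliques. So this law is the same for $\xi'$ as under~$B_t$.

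The traces $\xi$ and $\xi'$ have the same first $k$ cliques unless a piece of $\xi^{(k)}$ is marked. Hence the laws of the first $k$ cliques under $\nu$ and under $B_t$ are at distance at most $ks(1-t/r)$.

Put $\eta=\epsilon/(12ks)$. By Theorem~\ref{thm:root} and a median of repeated runs, we find a rational $t$ with $\eta\le1-t/r\le3\eta$, except with probability~$\epsilon/4$. The distance above is then at most~$\epsilon/4$.

By~\eqref{eq:CFV} and~\eqref{eq:pik} with unit weights, the mean length under $B_t$ is $\sum_j\pi_jt^j\le s/\eta$. So lengths greater than $n=\lceil4s/(\eta\epsilon)\rceil$ have probability at most~$\epsilon/4$. Apply Theorem~\ref{thm:comm}, with all weights equal to~$t$, independently for each length up to~$n$. The sum of the results is a $2$-estimator of the set of traces of length at most~$n$. We sample from this set with error~$\epsilon/4$, and return the first $k$ cliques of the sample.
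\end{proof}

\subsection{Example continued: the role of commutativity}\label{sec:limit}

Consider the two-state system of Section~\ref{sec:examples}. Its executions of length $d+1$ from $\alpha$ to $\beta$ are the traces~$zc$, where $z\in\gen{b_1,\dots,b_d}$ has length~$d$. There are $\binom{2d-1}{d}$ of them.

Now consider the $(\Sigma,\Sigma)$-forests whose only hole is in the slot $c$ of the outer forest. Any $z',z''\in\gen{b_1,\dots,b_d}$ with $|z'|+|z''|=d$ give such a forest, with content $z''c$ and value $z'z''c$. There are $\binom{3d-1}{d}$ such pairs, which is at least $(3/2)^d$ times the number of executions.

So Lemma~\ref{lem:holes} fails for general systems, whatever polynomial is chosen for~$m$. This particular system is covered by Corollary~\ref{cor:mixed}, since the $b_i$ are read-only. Whether the bound of Theorem~\ref{thm:general} can be made polynomial for all concurrent systems remains open.

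\end{document}
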